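\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}

\newtheorem*{blanktheorem}{Theorem}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
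\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Flattening and the strong Noetherian property]{Generic flatness, flattening, and the strong Noetherian property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a commutative Noetherian ring. A module over a possibly noncommutative $A$-algebra is strongly Noetherian if it is Noetherian after every commutative Noetherian base change. We prove that such a module has an open flat locus and is flattened by a blow-up centered on the complement of that locus. This removes the restrictions on $A$ from the generic flatness theorem of Artin, Small and Zhang, and it gives a noncommutative Raynaud--Gruson theorem. We also prove converses. In particular, a Noetherian algebra is strongly Noetherian as soon as it stays Noetherian over every principal ideal domain. Finally, we show that the commutative strongly Noetherian algebras are exactly the flat epimorphic extensions of finitely generated algebras.
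\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems control the failure of flatness in commutative algebra.

\begin{blanktheorem}[Grothendieck {\cite[6.9.2]{EGA}}; Raynaud--Gruson {\cite[I, 5.2.2]{RG}}]
Let $M$ be a finite module over a commutative algebra of finite type over a Noetherian domain $A$. Then $M$ is free over a nonempty open subset of $\Spec(A)$, and its strict transform under the blow-up of a suitable nonzero ideal of $A$ is flat.
\end{blanktheorem}

\noindent
The usual proofs rely on the structure of polynomial rings, through Noether normalization, d\'evissage or Gr\"obner bases. We ask how much follows from the conclusion of Hilbert's basis theorem alone.

Let $A$ be a Noetherian ring and $D$ be a not necessarily commutative $A$-algebra. Following Artin, Small and Zhang \cite{ASZ}, a right $D$-module $M$ is \emph{strongly Noetherian} if $M_B=M\otimes_AB$ is a Noetherian module over $D_B=D\otimes_AB$ for every commutative Noetherian $A$-algebra $B$. The algebra $D$ is \emph{strongly right Noetherian} if this holds for $M=D$, in which case it holds for all finitely generated right $D$-modules. This condition underlies the theory of noncommutative Hilbert schemes \cite{AZ}. This paper has two goals:
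\begin{enumerate}[\rm (a)]
\item To prove generic flatness and flattening for all strongly Noetherian modules, over all Noetherian coefficient rings.
\item To show that these properties in turn characterize the strong Noetherian property, and to determine the commutative algebras that have it.
\end{enumerate}
Freeness cannot be expected in this generality, as the $\mathbb{Z}$-algebra $\mathbb{Q}$ shows.

\subsection*{Generic flatness and flattening}

In their work on local cohomology, Cid-Ruiz and Smirnov \cite[Theorem 4.1]{CS} obtain generic freeness over an arbitrary Noetherian domain for filtered algebras whose associated graded ring is commutative and of finite type. They compare this with the following theorem, which allows far more algebras but restricts the coefficient ring.

\begin{blanktheorem}[Artin--Small--Zhang {\cite[Theorem 0.1]{ASZ}}]
Suppose that the domain $A$ is of finite type over a field or an excellent Dedekind domain. Then finitely generated right modules over a strongly right Noetherian $A$-algebra are generically flat.
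\end{blanktheorem}

Our first result says that no restriction is needed.

\begin{headthm}[Theorem \ref{thm_generic}]\label{thmA}
Let $A$ be any Noetherian ring and $M$ be a strongly Noetherian module. Then $\{\pp\in\Spec(A)\mid M_\pp\text{ is $A_\pp$-flat}\}$ is open. In particular, if $A$ is a domain, then $M_a$ is $A_a$-flat for some $0\neq a\in A$.
\end{headthm}

The second result treats the locus where flatness fails. We are not aware of an earlier statement of this kind for strongly Noetherian algebras, even when $A=\mathbb{C}[x,y]$.

\begin{headthm}[Theorem \ref{thm_flattening}]\label{thmB}
Let $M$ be a strongly Noetherian module that is flat outside $V(I)\subset\Spec(A)$. Then there is an ideal $J\subset A$ with $\sqrt J=\sqrt I$ such that the strict transform of $M$ is flat over the blow-up of $J$. That is, $M_B/\HH^0_I(M_B)$ is $B$-flat for every affine open subset $\Spec(B)$ of the blow-up.
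\end{headthm}

The algebra $D$ is not assumed to be finitely generated, filtered or flat over $A$. It need not even be Noetherian; see Example \ref{ex_scope}.

\subsection*{Which modules are strongly Noetherian?}

Noetherian algebras need not be strongly Noetherian. Connected graded examples were found by Rogalski \cite{Rog} and by Keeler, Rogalski and Stafford \cite{KRS}, and generic flatness fails for them. The next theorem identifies all the obstructions.

\begin{headthm}[Theorem \ref{thm_char}]\label{thmC}
For a Noetherian right $D$-module $M$, the following are equivalent, where all the rings considered are commutative $A$-algebras:
\begin{enumerate}[\rm (i)]
\item $M$ is strongly Noetherian.
\item $M_B$ is Noetherian for every principal ideal domain $B$.
\item $M_W$ is Noetherian for every discrete valuation ring $W$, and for every domain $B$ of finite type, all quotients of $M_B$ are generically flat.
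\item $M_K$ is Noetherian for every field $K$, and for every domain $B$ of finite type, all quotients of $M_B$ can be flattened by blowing up a nonzero ideal.
\end{enumerate}
\end{headthm}

It follows that a Noetherian connected graded algebra over an algebraically closed field is strongly Noetherian \emph{if and only if} it satisfies generic flatness (Corollary \ref{cor_graded}). This is false without the grading (Example \ref{ex_arc}). In the commutative case we obtain a converse to Hilbert's basis theorem.

\begin{headthm}[Theorem \ref{thm_comm}]\label{thmD}
A commutative $A$-algebra $R$ is strongly Noetherian if and only if it has a finitely generated $A$-subalgebra $R_0$ such that $R_0\to R$ is a flat epimorphism of rings. If $R$ is local, this means that $R$ is essentially of finite type over $A$.
\end{headthm}

The case of field extensions is known \cite{Vamos}, and the local case is close to Ferrand's study of epimorphisms of Noetherian rings \cite{Ferrand}. The global statement rests on Theorem \ref{thmA}.

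\smallskip

We briefly describe the proofs and their sources. The idea of contradicting a failure of generic flatness by building a single Noetherian ring that sees infinitely many bad points is due to \cite{ASZ}, where infinite affine blow-ups are used. We observe that in a minimal counterexample every hypersurface contains only finitely many minimal bad points. This lets us use a principal ideal domain, constructed like a Kronecker function ring.

For Theorem \ref{thmB}, we reduce to valuation rings by passing to the limit of all admissible blow-ups. This strategy is known from the commutative case; see Guignard \cite{Guignard}, who also records an announcement by Fujiwara and Kato. The main new step is that the torsion of $M_V$ is finitely generated for \emph{every} valuation ring $V$ (Theorem \ref{thm_valuation}), although the hypothesis concerns only Noetherian rings. For commutative algebras of finite type this goes back to Nagata \cite{Nagata}. We use a formal version of the flattener of Hironaka, Lejeune-Jalabert and Teissier \cite{HLT}, and their principle that torsion can be removed only finitely often from a Noetherian fiber. Applied simultaneously to $M$ and to a syzygy module of $M$, these allow us to replace a valuation of rank one by a discrete valuation.

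\subsection*{Outline}
Section \ref{sect_prelim} develops two ways to detect non-flatness. Theorem \ref{thmA} is proved in Section \ref{sect_generic}. Section \ref{sect_val} treats valuation rings, and Theorem \ref{thmB} follows in Section \ref{sect_flat}. Section \ref{sect_char} contains the proof of Theorem \ref{thmC}. Section \ref{sect_app} gives Theorem \ref{thmD}, further applications, and examples.

\smallskip
\noindent\textbf{Convention.} Rings have a unit, and they are commutative except for $D$ and the algebras derived from it. Flatness and torsion always refer to the commutative coefficient ring. Fields count as principal ideal domains (PIDs) and as valuation rings, but not as discrete valuation rings (DVRs). We write $\tors(N)$ for the torsion submodule of a module over a domain. Over a PID or a valuation ring, $N$ is flat if and only if $\tors(N)=0$.

\section{Obstructions to flatness}\label{sect_prelim}

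This section attaches to a module a set of bad primes and, in the local case, an ideal of the completion. The following setup is in force through Section \ref{sect_char}.

\begin{setup}\label{setup}
Let $A$ be a Noetherian ring, $D$ be an associative $A$-algebra with $A$ acting centrally, and $M$ be a Noetherian right $D$-module. Submodules and quotients of $M_B$ are taken over $D_B$. We say that $M$ is \emph{PID-stable} if, in addition, $M_B$ is Noetherian for every $A$-algebra $B$ that is a PID.
\end{setup}

We will prove Theorems \ref{thmA} and \ref{thmB} for PID-stable modules, since this is what Theorem \ref{thmC} requires.

\begin{remark}\label{rem_basic}
We use the following facts freely.
\begin{enumerate}[\rm (i)]
\item By Hilbert's basis theorem for modules, $M[x]$ is Noetherian over $D[x]$. Hence $(B,D_B,M_B)$ satisfies Setup \ref{setup} whenever $B$ is essentially of finite type over $A$. If $M$ is PID-stable, then every quotient of $M_B^{\oplus r}$ is PID-stable over such a $B$.
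\item If $L$ is a finite $A$-module, then each $\Tor_i^A(M,L)$ is a Noetherian $D$-module, being a subquotient of some $M^{\oplus r}$.
\item Let $C=\varinjlim B_\lambda$ be a filtered colimit of algebras essentially of finite type over $A$, and let $T_0\subset M_C$ be a finitely generated submodule. Its generators come from some $M_{B_\lambda}$, so $M_C/T_0=M'\otimes_{B_\lambda}C$ for a quotient $M'$ of $M_{B_\lambda}$. We refer to the replacement of $(A,M)$ by $(B_\lambda,M')$ as \emph{factoring out} $T_0$. It preserves PID-stability.
\end{enumerate}
\end{remark}

For any ring map $B\to C$, any $B$-module $N$ and any $C$-module $L$, the change of rings spectral sequence gives a natural exact sequence
\begin{equation}\label{eq_tor}
\Tor_1^B(N,C)\otimes_CL\longrightarrow\Tor_1^B(N,L)\longrightarrow\Tor_1^C(N\otimes_BC,L)\longrightarrow0.
\end{equation}

\begin{definition}
For a module $N$ over a ring $B$, we set
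$$Z(N)=\big\{\pp\in\Spec(B)\mid\Tor_1^B(N,\kappa(\pp))\neq0\big\}.$$
\end{definition}

This set is compatible with localization. By \eqref{eq_tor}, the map $\Spec(C)\to\Spec(B)$ sends $Z(N\otimes_BC)$ into $Z(N)$.

\begin{lemma}\label{lem_fiber}
$M$ is flat if and only if $Z(M)=\emptyset$. Consequently, $M_\pp$ is flat if and only if $\pp$ contains no member of $Z(M)$.
\end{lemma}
\begin{proof}
Suppose that $Z(M)=\emptyset$ but $M$ is not flat. Choose an ideal $\qq$ maximal with $X=\Tor_1^A(M,A/\qq)\neq0$. A prime filtration of $A/\qq$ shows that $\qq$ is prime. Since $X$ is finitely generated over $D$ and $X_\qq=0$, some $s\notin\qq$ kills $X$. By maximality $\Tor_1^A(M,A/(\qq,s))=0$, and so $X=sX=0$, a contradiction. The converse is clear.
\end{proof}

\begin{lemma}\label{lem_AR}
Suppose that $(A,\mm,k)$ is local. Set $Y=M\otimes_A\mm$ and $X=\Tor_1^A(M,k)=\Ker(Y\to M)$.
\begin{enumerate}[\rm (i)]
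\item $X\cap\mm^nY=0$ for $n\gg0$.
\item If $\kappa$ is a field extension of $k$ and $M_\kappa$ is Noetherian, then $\Tor_1^A(M,\kappa)=X\otimes_k\kappa$ is a Noetherian $D_\kappa$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The Rees module $\bigoplus_n\mm^nY$ is a quotient of $Y[x_1,\ldots,x_r]$, so its submodule $\bigoplus_n(X\cap\mm^nY)$ is finitely generated. Thus $X\cap\mm^{n+1}Y=\mm(X\cap\mm^nY)=0$ for $n\gg0$.

(ii) By (i), the modules $X\cap\mm^jY$ form a finite filtration of $X$. Its factors embed in the modules $\mm^jY/\mm^{j+1}Y$, which are quotients of finite direct sums of copies of $M_k$. Now apply the exact functor $-\otimes_k\kappa$.
\end{proof}

\begin{lemma}\label{lem_limit}
Let $C=\varinjlim B_\lambda$ be a filtered colimit of $A$-algebras, $P\in\Spec(C)$ and $\kappa=\kappa(P)$. Suppose that $P\notin Z(M_C)$ or that $M_\kappa$ is Noetherian. Then
$$\Tor_1^{B_\lambda}(M_{B_\lambda},\kappa)\longrightarrow\Tor_1^C(M_C,\kappa)$$
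is bijective for $\lambda\gg0$. In the first case, the contraction of $P$ therefore lies outside $Z(M_{B_\lambda})$ for $\lambda\gg0$.
\end{lemma}
\begin{proof}
The $D_\kappa$-module $X=\Tor_1^A(M,\kappa)$ is finitely generated. By \eqref{eq_tor}, the displayed map is $X/Y_\lambda\to X/Y$, where $Y_\lambda$ and $Y$ are spanned over $\kappa$ by the images of $\Tor_1^A(M,B_\lambda)$ and $\Tor_1^A(M,C)$. Since $Y=\bigcup Y_\lambda$, it suffices to see that $Y$ is finitely generated. In the first case $Y=X$. In the second, $X$ is Noetherian by Lemma \ref{lem_AR}(ii), applied after localizing $A$.
\end{proof}

\begin{definition}
Suppose that $(A,\mm)$ is local, and let $A\to C$ be a local homomorphism to a local ring. Set $C^\wedge=\varprojlim C/\mm^nC$. An $A$-module $N$ is \emph{formally flat over $C$} if $N\otimes_AC/\mm^nC$ is flat over $C/\mm^nC$ for all $n\ge1$.
\end{definition}

It is important that the next lemma has no finiteness assumption on $N$.

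\begin{lemma}\label{lem_flattener}
Suppose that $(A,\mm,k)$ is local, and let $N$ be any $A$-module.
\begin{enumerate}[\rm (i)]
\item There is an ideal $\fJ(N)\subset\widehat A$ such that, for every local homomorphism $A\to C$, the module $N$ is formally flat over $C$ if and only if $\fJ(N)\subset\Ker(\widehat A\to C^\wedge)$.
\item Let $(V,\mm_V)$ be a valuation ring dominating $A$. If $\tors(N_V)\subset\mm_VN_V$, then $N$ is formally flat over $V$. The converse holds if $V$ is a DVR.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose elements $e_i\in N$ lifting a $k$-basis of $N/\mm N$. They generate $N/\mm^nN$ for every $n$. Let $J_n\subset\mm$ be generated by $\mm^n$ and by the coefficients $b_i$ of all finite sums $\sum b_ie_i$ that lie in $\mm^nN$.

(i) Suppose first that $\mm^nC=0$. If $J_nC=0$, then $N_C$ is free on the $e_i$. Conversely, if $N_C$ is flat, then the $e_i$ are linearly independent over $C$ by \cite[Theorem 7.10]{Mat}, so $J_nC=0$. Therefore, for general $C$, formal flatness is equivalent to $J_nC=\mm^nC$ for all $n$.

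The module $N_C$ is flat for $C=A/(J_{n+1}+\mm^n)$, so $J_n=J_{n+1}+\mm^n$. Hence $\fJ(N)=\varprojlim J_n/\mm^n$ surjects onto each $J_n/\mm^n$ and has the required property.

(ii) Write $\mm^nV=\pi V$ and suppose that $J_nV\neq\pi V$. Then there is an equation $\sum b_ie_i=\pi\eta$ in $N_V$ in which some $b_i\notin\pi V$. Let $g$ be one of the $b_i$ that divides all the others in $V$. Then $\pi/g\in\mm_V$, and
$$\sum(b_i/g)e_i-(\pi/g)\eta$$
is killed by $g$ and does not lie in $\mm_VN_V$. This proves the first assertion.

Now let $V$ be a DVR with uniformizer $t$, let $N$ be formally flat over $V$, and suppose that $t^j\xi=0$ in $N_V$. Flatness of $N_V/t^{j+1}N_V$ over $V/(t^{j+1})$ gives $\xi\in tN_V$.
\end{proof}

\begin{lemma}\label{lem_formal}
If $(A,\mm,k)$ is local, then $\mm\notin Z(M)$ if and only if $M$ is formally flat over $A$, that is, if and only if $\fJ(M)=0$.
\end{lemma}
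\begin{proof}
If $\mm\notin Z(M)$, then $Z(M_{A/\mm^n})=\emptyset$ and Lemma \ref{lem_fiber} applies. Conversely, formal flatness makes $M\otimes_A\mm/\mm^n\to M/\mm^nM$ injective. Thus $\Tor_1^A(M,k)\subset\mm^{n-1}(M\otimes_A\mm)$ for all $n$, and we conclude by Lemma \ref{lem_AR}(i).
\end{proof}

\section{Generic flatness over an arbitrary Noetherian ring}\label{sect_generic}

Here we prove Theorem \ref{thmA}. We first detect each bad prime by a DVR, in the spirit of \cite[11.8.1]{EGA}, and then combine infinitely many DVRs into one PID. Recall that a Noetherian local domain which is not a field is dominated by a DVR of its fraction field \cite[Tag 00PH]{Stacks}.

\begin{proposition}\label{prop_DVR}
Suppose that $A$ is a domain with fraction field $K$, and let $\pp\in Z(M)$. Then there is a DVR $W$ of $K$ dominating $A_\pp$ such that $M_W$ is not flat.
\end{proposition}
\begin{proof}
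We may assume that $A$ is local with maximal ideal $\mm=\pp$. Note that $\mm\neq0$. Suppose that $M_W$ is flat for every such $W$. We show that $\fJ(M)_Q=0$ for every associated prime $Q$ of $\widehat A$. This gives $\fJ(M)=0$, contradicting Lemma \ref{lem_formal}.

Since $\widehat A$ is flat over $A$, we have $Q\cap A=0$. Choose a DVR $W'$ dominating $\widehat A/Q$. Then $W=W'\cap K$ is a DVR of $K$ dominating $A$. It is the filtered union of the local subrings $(B,\mm_B)$ that it dominates and that are essentially of finite type over $A$. By Lemma \ref{lem_limit}, we can choose $B$ with $\mm_B\notin Z(M_B)$. Then $M\otimes_AB/\mm_B^n$ is flat over $B/\mm_B^n$ by Lemma \ref{lem_formal}, so $\fJ(M)$ maps to zero in $B/\mm_B^n$ for all $n$.

The ring $S=B\otimes_A\widehat A$ is Noetherian, and $\nn=\mm_BS$ satisfies $S/\nn^n=B/\mm_B^n$. By Krull's intersection theorem, $\fJ(M)$ maps to zero in $S_\nn$. Let $P$ be the kernel of the natural map $S\to W'$. The maximal ideal of $W'$ contracts to $\nn$, so $P\subset\nn$. Moreover, $P$ contracts to $Q$ in $\widehat A$ and to $0$ in $A$. Since $S\otimes_AK=\widehat A\otimes_AK$, we get $S_P=\widehat A_Q$. Hence $\fJ(M)_Q=0$.
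\end{proof}

For a DVR $W$ and a variable $u$, let $W(u)$ be the localization of $W[u]$ at $\mm_WW[u]$. It is a DVR, faithfully flat over $W$. The following construction is classical.

\begin{lemma}\label{lem_PID}
Let $W_1,W_2,\ldots$ be DVRs of a field $K$ such that each nonzero element of $K$ is a unit in all but finitely many $W_i$. Then $B=\bigcap_iW_i(u)\subset K(u)$ is a PID.
\end{lemma}
\begin{proof}
Let $w_i$ be the normalized valuation of $W_i(u)$. The value of a polynomial is the least value of its coefficients, so $\delta(f)=\sum_iw_i(f)$ is a nonnegative integer for $0\neq f\in B$. In a nonzero ideal of $B$, choose $f\neq0$ with $\delta(f)$ minimal, and let $g\neq0$ be another element. Write $f$ and $g$ over a common denominator in $K[u]$. For $n\gg0$, the numerators of $f$ and $u^ng$ have no monomial in common. Thus $w_i(f+u^ng)=\min\{w_i(f),w_i(g)\}$ for all $i$. Minimality forces $w_i(f)\le w_i(g)$ for all $i$, so $g\in fB$.
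\end{proof}

\begin{theorem}\label{thm_generic}
Suppose that $M$ is PID-stable. Then:
\begin{enumerate}[\rm (i)]
\item If $A$ is a domain, then $M_a$ is $A_a$-flat for some $0\neq a\in A$.
\item $Z(M)$ is closed in the constructible topology, and the flat locus of $M$ is Zariski open.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with an observation.
\begin{enumerate}
\item[$(*)$] If $\qq\notin Z(M)$ is a prime and $M/\qq M$ is generically flat over $A/\qq$, then a nonempty open subset of $V(\qq)$ is disjoint from $Z(M)$.
\end{enumerate}
Indeed, choose $s\notin\qq$ that kills $\Tor_1^A(M,A/\qq)$ and such that $M_C$ is flat over $C=(A/\qq)_s$. Then \eqref{eq_tor} gives $\Tor_1^A(M,L)=0$ for every $C$-module $L$.

(i) By Noetherian induction, we may assume that $M/\qq M$ is generically flat over $A/\qq$ for every prime $\qq\neq0$. Let $\Sigma$ be the set of members of $Z(M)$ that are minimal under inclusion. They are nonzero, and every member of $Z(M)$ contains one of them. If $\Sigma$ is finite, then any nonzero $a$ lying in all its members works, by Lemma \ref{lem_fiber}.

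We claim that $\Sigma\cap V(a)$ is finite for each $0\neq a\in A$. Let $\qq$ be a generic point of the closure of this set. Then $\qq\neq0$, and every nonempty open subset of $V(\qq)$ meets $Z(M)$. So $\qq\in Z(M)$ by $(*)$. Each member of $\Sigma\cap V(a)$ contains one of these finitely many primes $\qq$, and by minimality it is equal to that prime. This proves the claim.

Suppose that $\Sigma$ contains distinct primes $\pp_1,\pp_2,\ldots$. By Proposition \ref{prop_DVR}, there are DVRs $W_i$ of $\Quot(A)$ dominating $A_{\pp_i}$ such that $M_{W_i}$ is not flat. By the claim, Lemma \ref{lem_PID} applies and gives a PID $B=\bigcap W_i(u)$ containing $A$. As $M_B$ is Noetherian, its torsion is killed by some $0\neq b\in B$, and $M_{B[1/b]}$ is flat. For all but finitely many $i$ we have $B[1/b]\subset W_i(u)$. For these $i$, the module $M_{W_i(u)}$ is flat, and hence so is $M_{W_i}$. This contradiction shows that $\Sigma$ is finite.

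(ii) By (i), statement $(*)$ applies to every prime outside $Z(M)$. So the complement of $Z(M)$ is a union of constructible sets, and $Z(M)$ contains the generic points of its Zariski closure. By Lemma \ref{lem_fiber}, that closure is the non-flat locus.
\end{proof}

We deduce an analogue of \cite[11.2.6]{EGA}.

\begin{corollary}\label{cor_limit}
Suppose that $M$ is PID-stable. Let $C=\varinjlim B_\lambda$ be a filtered colimit of algebras essentially of finite type over $A$. If $M_C$ is $C$-flat, then $M_{B_\lambda}$ is $B_\lambda$-flat for $\lambda\gg0$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm_generic}(ii), the sets $Z(M_{B_\lambda})$ form an inverse system of compact Hausdorff spaces for the constructible topology. Its limit is a subset of $\Spec(C)$, and it is empty by Lemma \ref{lem_limit}. So $Z(M_{B_\lambda})=\emptyset$ for $\lambda\gg0$, and Lemma \ref{lem_fiber} applies.
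\end{proof}

\section{Torsion over valuation rings}\label{sect_val}

The following theorem is the central step of the paper.

\begin{theorem}\label{thm_valuation}
Suppose that $M$ is PID-stable, and let $V$ be an $A$-algebra that is a valuation ring. Then $\tors(M_V)$ is a finitely generated $D_V$-module.
\end{theorem}

We need a patching lemma of a standard type, which will be used again in the next section.

\begin{lemma}\label{lem_patch}
Let $O$ be a ring and $P$ be a prime such that $O/P$ is a valuation ring and every $s\in O\setminus P$ is a non-zero-divisor with $sP=P$. Let $N$ be an $O$-module such that $N_P$ is $O_P$-flat, and set $T=\Ker(N\to N_P)$. Then $T$ maps isomorphically onto the $O/P$-torsion submodule of $N/PN$, and $N/T$ is $O$-flat.
\end{lemma}
\begin{proof}
We have $P=PO_P$, so $P\otimes_ON=P\otimes_{O_P}N_P\to N_P$ is injective. Hence $\Tor_1^O(N,O/P)=0$ and $T\cap PN=0$. If $s\notin P$ and $s\xi\in PN$, then $s\xi=s\eta$ for some $\eta\in PN$, and $\xi-\eta\in T$. This proves the first assertion.

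For the second, replace $N$ by $N/T$. Then $N/PN$ is $O/P$-flat. We have $\Tor_1^O(N,O/P)=0$ as above, and $\Tor_{i+1}^O(N,O/P)=\Tor_i^O(N,P)=0$ for $i\ge1$. Therefore the functors $\Tor_i^O(N,-)$ with $i\ge1$ vanish on all $O/P$-modules, as well as on all $O_P$-modules. For any $O$-module $L$, the kernel and cokernel of $L\to L_P$ are killed by $P$, because $P=sP$ for $s\notin P$. It follows that $\Tor_1^O(N,L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_valuation}]
After replacing $A$ by a localization of its image in $V$, we may assume that $(A,\mm,k)$ is a local domain dominated by $V$. Let $K=\Quot(A)$ and $V'=V\cap K$. Since $M_{V'}/\tors(M_{V'})$ is flat, we have $\tors(M_V)=\tors(M_{V'})\otimes_{V'}V$. So we may replace $V$ by $V'$, which does not increase the rank. Now the rank is at most $\dim(A)$, by Abhyankar's inequality \cite[Theorem 1]{Abh}. We argue by induction on the rank, for all triples $(A,D,M)$ at once. Rank zero is trivial. Set $T=\tors(M_V)$.

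\smallskip
\noindent\textsc{Rank one.} Let $\kappa$ be the residue field of $V$. Write $V$ as the filtered union of the local subrings that it dominates and that are essentially of finite type over $A$.

\emph{Step 1: two reductions.} Since $M_\kappa$ is Noetherian, the image of $T$ in $M_\kappa$ is generated by finitely many elements of $T$. After factoring these out (Remark \ref{rem_basic}(iii)), we may assume that
\begin{equation}\label{eq_one}
\tors(M_V)\subset\mm_VM_V.
\end{equation}
By Lemma \ref{lem_limit}, we can enlarge $A$ inside $V$, without changing $M_V$, so that $\Tor_1^A(M,\kappa)\to\Tor_1^V(M_V,\kappa)$ is bijective. By \eqref{eq_tor}, this means that
\begin{equation}\label{eq_two}
\Tor_1^A(M,V)\to\Tor_1^A(M,\kappa)\quad\text{is zero.}
\end{equation}
We will show that now $T=0$.

\emph{Step 2: a syzygy module.} Choose an exact sequence of $A$-modules $0\to N\to F\to M\to0$ with $F$ free, possibly of infinite rank. Let $C$ be a local domain dominating $A$, with residue field $\kappa_C$. Then $\Tor_1^A(M,C)=\Ker(N_C\to F_C)$ is torsion and $F_C$ is torsion-free, so this kernel equals $\tors(N_C)$. Also $\Tor_1^A(M,\kappa_C)\subset N\otimes_A\kappa_C$. Thus
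\begin{equation}\label{eq_three}
\tors(N_C)\subset\mm_CN_C\quad\Longleftrightarrow\quad\Tor_1^A(M,C)\to\Tor_1^A(M,\kappa_C)\text{ is zero}.
\end{equation}
By \eqref{eq_one}, \eqref{eq_two} and Lemma \ref{lem_flattener}(ii), both $M$ and $N$ are formally flat over $V$.

\emph{Step 3: passing to a DVR.} Since $V$ has rank one and $\mm\ne0$, the ring $V^\wedge$ is the valuation ring of the completion of the valued field $K$. Hence $Q=\Ker(\widehat A\to V^\wedge)$ is a prime with $Q\cap A=0$. By Lemma \ref{lem_flattener}(i), it contains $\fJ(M)$ and $\fJ(N)$. Let $W$ be a DVR dominating $\widehat A/Q$, with uniformizer $t$. Then $W$ dominates $A$, and $Q$ maps to zero in $W^\wedge$. So $M$ and $N$ are formally flat over $W$, and Lemma \ref{lem_flattener}(ii) gives
$$\tors(M_W)\subset tM_W\qquad\text{and}\qquad\tors(N_W)\subset tN_W.$$

\emph{Step 4: conclusion.} The first inclusion implies $\tors(M_W)=t\cdot\tors(M_W)$. As $M_W$ is Noetherian, its torsion is killed by a power of $t$, so it is zero. Thus $M_W$ is flat, and by \eqref{eq_tor} the map $\Tor_1^A(M,W)\to\Tor_1^A(M,\kappa_W)$ is surjective. By the second inclusion and \eqref{eq_three}, the same map is zero. Therefore $\Tor_1^A(M,k)=0$.

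Let $0\neq b\in V$. Because $V$ has rank one, $V/bV$ is killed by a power of $\mm$, so it is a union of $A$-modules of finite length. Hence $\Tor_1^A(M,V/bV)=0$. By \eqref{eq_tor} we get $\Tor_1^V(M_V,V/bV)=0$, and so $T=0$.

\smallskip
\noindent\textsc{Higher rank.} Choose a prime $P\subset V$ that is neither zero nor maximal. Both $V_P$ and $V/P$ have smaller rank. By induction $T_P=\tors(M_{V_P})$ is finitely generated. After factoring out finitely many elements of $T$, we may assume that $T_P=0$. Then $M_{V_P}$ is flat and $T=\Ker(M_V\to M_{V_P})$. Lemma \ref{lem_patch} gives an isomorphism of $D_V$-modules $T\cong\tors(M_{V/P})$, and the latter is finitely generated by induction.
\end{proof}

\begin{corollary}
Suppose that $D$ is strongly right Noetherian, and let $V$ be a valuation ring over $A$. Then every finitely generated right $D_V$-module that is $V$-flat is finitely presented.
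\end{corollary}
\begin{proof}
Write the module as $D_V^{\oplus r}/N$. Since $D_{\Quot(V)}$ is right Noetherian, there is a finitely generated $N_0\subset N$ with $N/N_0$ torsion. Then $N/N_0=\tors(D_V^{\oplus r}/N_0)$, which is finitely generated by Remark \ref{rem_basic}(iii) and Theorem \ref{thm_valuation}.
\end{proof}

\section{Flattening by blow-ups}\label{sect_flat}

We now deduce Theorem \ref{thmB} by a compactness argument.

\begin{setup}\label{setup_blow}
Let $I\subset A$ be an ideal and $U=\Spec(A)\setminus V(I)$. A \emph{model} is the blow-up $X$ of $\Spec(A)$ along an ideal $II'$, where $I'$ contains a power of $I$. The \emph{strict transform} $\mathcal M_X$ is the quasi-coherent sheaf on $X$ given by $M_B/\HH_I^0(M_B)$ on each affine open subset $\Spec(B)$.
\end{setup}

On a model, $I\OO_X$ is invertible and $U$ is schematically dense, so there is at most one $A$-morphism between two models. Any two models are dominated by a third, obtained by multiplying the ideals. Moreover, the blow-up of a model along a coherent ideal containing a power of $I\OO_X$ is again a model, because a composition of $U$-admissible blow-ups is a $U$-admissible blow-up \cite[Tags 080A, 080L]{Stacks}.

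\begin{theorem}\label{thm_flattening}
Assume Setup \ref{setup_blow}. If $M$ is PID-stable and flat at every point of $U$, then $\mathcal M_X$ is flat over $X$ for some model $X$.
\end{theorem}
\begin{proof}
The non-flat locus $E_X\subset X$ of $\mathcal M_X$ is disjoint from $U$, and it is closed by Theorem \ref{thm_generic}(ii). A flat $\OO_{X,x}$-module has no $I$-torsion, which gives the following criterion.
\begin{enumerate}
\item[$(\dagger)$] If the quotient of $M\otimes_A\OO_{X,x}$ by some $I$-power torsion submodule is flat, then this quotient is the stalk of $\mathcal M_X$, and $x\notin E_X$.
\end{enumerate}
In particular, a morphism of models $X'\to X$ sends $E_{X'}$ into $E_X$. Suppose that every $E_X$ is nonempty. By compactness of the constructible topology, there is a compatible family of points $x_X\in E_X$. Consider the local ring
$$O=\varinjlim_X\OO_{X,x_X}.$$
We have $IO=\pi O$, where $\pi$ is a non-zero-divisor and a non-unit.

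Every finitely generated ideal of $O$ that contains a power $\pi^n$ is principal. Indeed, it comes from an ideal of some $\OO_{X,x_X}$ containing $I^n$. This extends to a coherent ideal of $\OO_X$ containing $I^n\OO_X$, whose blow-up is a model on which the ideal becomes invertible.

Let $P=\bigcap_n\pi^nO$. If $s\notin\pi^nO$, then the principal ideal $(s,\pi^n)$ of the local ring $O$ must be generated by $s$. Conversely, no divisor of a power of $\pi$ lies in $P$. So $O\setminus P$ is the set of divisors of powers of $\pi$. It follows that $P$ is prime and $O_P=O[1/\pi]$. Any two elements outside $P$ generate a principal ideal, so $O/P$ is a valuation ring. Finally, $\pi P=P$ because $\pi$ is a non-zero-divisor. Thus $(O,P)$ satisfies the hypotheses of Lemma \ref{lem_patch}.

The module $M_{O_P}$ is flat, since $\Spec(O[1/\pi])$ maps into $U$. Let $T=\HH_I^0(M_O)$, which is the kernel of $M_O\to M_{O_P}$. By Lemma \ref{lem_patch}, $M_O/T$ is flat and $T\cong\tors(M_{O/P})$. By Theorem \ref{thm_valuation}, $T$ is finitely generated.

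The generators of $T$ come from $I$-power torsion elements of $M_B$ for some $B=\OO_{X,x_X}$. Let $M'$ be the quotient of $M_B$ by these elements. Then $M'\otimes_BO=M_O/T$ is flat. By Corollary \ref{cor_limit}, $M'\otimes_B\OO_{X',x_{X'}}$ is flat for some model $X'$ over $X$. Now $(\dagger)$ gives $x_{X'}\notin E_{X'}$, a contradiction.
\end{proof}

\section{Characterizations of strongly Noetherian modules}\label{sect_char}

In this section we reverse the direction of the argument and recover the strong Noetherian property from flattening. When $A$ is a domain, we say that $M$ \emph{can be flattened} if there is an ideal $J=(g_1,\ldots,g_r)$, with $r\ge1$ and all $g_i\neq0$, such that each $M\otimes_AA[J/g_i]$ is flat over $A[J/g_i]$ modulo its torsion.

\begin{lemma}\label{lem_bounded}
Suppose that $A$ is a domain and that $M$ can be flattened. For every Noetherian domain $B\supset A$, the module $\tors(M_B)$ is killed by a nonzero element of $A$.
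\end{lemma}
\begin{proof}
Call an $A$-module \emph{bounded} if a nonzero element of $A$ kills it. This class is closed under submodules, quotients and extensions. Call an $A$-module $L$ \emph{good} if $\Tor_j^A(M,L)$ is bounded for each $j\ge1$. Bounded modules are good, and so are extensions of good modules and kernels of surjections between good modules.

For $\emptyset\neq\sigma\subset\{1,\ldots,r\}$, set $A_\sigma=A[J/g_i\mid i\in\sigma]$ and $B_\sigma=B[J/g_i\mid i\in\sigma]$. The ring $A_\sigma$ is a localization of $A[J/g_i]$ for any $i\in\sigma$. So $M_{A_\sigma}$ is flat modulo its torsion, and this torsion is bounded because $M_{A_\sigma}$ is Noetherian. By base change, $\tors(M_{B_\sigma})$ is bounded too.

Write $A_\sigma$ as a quotient of a polynomial ring $A[\mathbf x]$. For $q\ge1$, the module $\Tor_q^A(M,A_\sigma)=\Tor_q^{A[\mathbf x]}(M[\mathbf x],A_\sigma)$ is $A$-torsion and Noetherian over $D[\mathbf x]$, hence bounded. In the spectral sequence
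$$\Tor_p^{A_\sigma}\big(\Tor_q^A(M,A_\sigma),B_\sigma\big)\Longrightarrow\Tor_{p+q}^A(M,B_\sigma),$$
all terms with $p+q\ge1$ are therefore bounded. So $B_\sigma$ is good.

Let $C^{-1}=B$ and $C^i=\bigoplus_{|\sigma|=i+1}B_\sigma$. These form the augmented \v Cech complex of the structure sheaf of the blow-up of $JB$. Its cohomology modules are finite over the Noetherian ring $B$ and vanish after inverting $g_1$, so they are bounded. For $i\ge0$, let $L^i$ be the cokernel of $C^{i-1}\to C^i$. We have $L^i=0$ for $i\ge r$ and exact sequences
$$0\to\HH^i(C^\bullet)\to L^i\to C^{i+1}\to L^{i+1}\to0.$$
By descending induction, $L^0=C^0/B$ is good. Hence the kernel of $M_B\to M\otimes_AC^0$ is bounded. The image of $\tors(M_B)$ under this map lies in the bounded module $\bigoplus_i\tors(M_{B_{\{i\}}})$. So $\tors(M_B)$ is bounded.
\end{proof}

\begin{theorem}\label{thm_char}
Assume Setup \ref{setup}. The following conditions are equivalent:
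\begin{enumerate}[\rm (i)]
\item $M$ is strongly Noetherian.
\item $M$ is PID-stable.
\item $M_W$ is Noetherian for every DVR $W$ over $A$, and for every domain $B$ of finite type over $A$, all quotients of $M_B$ are generically flat over $B$.
\item $M_K$ is Noetherian for every field $K$ over $A$, and for every domain $B$ of finite type over $A$, all quotients of $M_B$ can be flattened over $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem \ref{thm_generic}. To see that (ii) implies (iv), apply Theorem \ref{thm_flattening} to the principal ideal given by generic flatness. A flat strict transform is torsion-free, so it is the quotient by the full torsion submodule.

The remaining implications start in the same way. Let $B$ be a domain over $A$ such that $M_{\Quot(B)}$ is Noetherian, and let $N\subset M_B$ be a submodule. There is a finitely generated $N_0\subset N$ with $N/N_0$ torsion. By Remark \ref{rem_basic}(iii), $M_B/N_0=M'\otimes_{B_0}B$, where $B_0\subset B$ is a finitely generated $A$-subalgebra and $M'$ is a quotient of $M_{B_0}$. Write $M'_B$ for this module and $T=\tors(M'_B)$. Since $N/N_0\subset T$, the module $N$ is finitely generated as soon as $T$ is Noetherian.

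(iii) $\Rightarrow$ (ii). For a field $K$ over $A$, the module $M_K$ is a quotient of $M_{K[[t]]}$, so it is Noetherian. Let $B$ be a PID and use the notation above. Generic flatness of $M'$ gives $T_b=0$ for some $0\ne b\in B_0$. So $T$ is the direct sum of its primary components $T_\pp$ over the finitely many primes $\pp$ containing $b$. The $D_B$-submodules of $T_\pp$ are $D_{B_\pp}$-submodules of the Noetherian module $(M'_B)_\pp$. Hence $T$ is Noetherian.

(iv) $\Rightarrow$ (i). Suppose that $B$ is Noetherian and $M_B$ is not. Choose an ideal $\qq\subset B$ maximal such that $M_{B/\qq}$ is not Noetherian. A prime filtration of $B/\qq$ shows that $\qq$ is prime. So we may assume that $B$ is a domain and that $M_B/bM_B$ is Noetherian for every $b\neq0$. With the notation above, Lemma \ref{lem_bounded} gives $bT=0$ for some $b\neq0$. Then $T\cap bM'_B=bT=0$, so $T$ embeds in the Noetherian module $M'_B/bM'_B$. Thus every submodule of $M_B$ is finitely generated, a contradiction.
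\end{proof}

\section{Applications and examples}\label{sect_app}

\subsection{Commutative algebras}

Recall that a ring map $R_0\to R$ is an epimorphism if and only if the multiplication map $R\otimes_{R_0}R\to R$ is bijective.

\begin{theorem}\label{thm_comm}
Let $A$ be a Noetherian ring. A commutative $A$-algebra $R$ is strongly Noetherian if and only if $R_0\to R$ is a flat epimorphism for some finitely generated $A$-subalgebra $R_0\subset R$. If $R$ is local, this holds if and only if $R$ is essentially of finite type over $A$.
\end{theorem}
\begin{proof}
Let $S\to S'$ be a flat epimorphism and $\mathfrak a\subset S'$ be an ideal with contraction $\mathfrak a_0$. Tensoring $S/\mathfrak a_0\hookrightarrow S'/\mathfrak a$ with $S'$ shows that $\mathfrak a=\mathfrak a_0S'$. So $S'$ is Noetherian if $S$ is. Since flat epimorphisms are stable under base change, the condition is sufficient.

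Suppose that $R$ is strongly Noetherian. Then $R$ is Noetherian, and hence so is $R\otimes_AR$. The diagonal ideal is therefore generated by finitely many elements $r_i\otimes1-1\otimes r_i$. The subalgebra $B=A[r_1,\ldots,r_n]\subset R$ satisfies $R\otimes_BR=R$.

As a quotient of $R\otimes_AB$, the module $M=R$ is PID-stable over $B$. Its base change $M\otimes_BR=R$ is $R$-flat. Write $R$ as the union of its finitely generated $B$-subalgebras. By Corollary \ref{cor_limit}, there is one, say $R_0$, such that $R\otimes_BR_0$ is flat over the second factor. Tensoring this flat module with $R_0\hookrightarrow R$ shows that
$$R\otimes_BR_0\longrightarrow R\otimes_BR=R$$
is injective. This map is also surjective and $R_0$-linear. So $R$ is flat over $R_0$, and $R_0\to R$ is an epimorphism because $B\to R$ is.

If $R$ is local and its maximal ideal contracts to $\pp$, then $(R_0)_\pp\to R$ is a faithfully flat epimorphism, hence an isomorphism. The converse follows from Remark \ref{rem_basic}(i).
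\end{proof}

\begin{remark}
Flat epimorphisms cannot be replaced by localizations in general. Let $E$ be a complex elliptic curve and $S\subset E$ be an infinite $\mathbb Z$-linearly independent set. The ring $R$ of rational functions with poles only in $S\cup\{0\}$ is a flat epimorphic extension of $\OO(E\setminus\{0\})$. It is not finitely generated and its only units are constants, so it is not essentially of finite type over $\mathbb C$.
\end{remark}

\subsection{Graded and filtered algebras}

For graded algebras, the theorem of Artin, Small and Zhang has an exact converse.

\begin{corollary}\label{cor_graded}
Let $k$ be an algebraically closed field and $D=\bigoplus_{n\ge0}D_n$ be a right Noetherian graded $k$-algebra with $\dim_kD_n<\infty$ for all $n$. Then $D$ is strongly right Noetherian if and only if, for every domain $B$ of finite type over $k$, all finitely generated right $D_B$-modules are generically flat.
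\end{corollary}
\begin{proof}
By Theorem \ref{thm_char}, it suffices to show that $D_W$ is right Noetherian for every DVR $W\supset k$. By passing to leading forms, only homogeneous right ideals need to be considered.

We first treat a field $K\supset k$; this case is known \cite[\S5]{ASZ}. By the extension theorem for places, $K$ has a valuation ring $V\supset k$ with residue field $k$. For a homogeneous right ideal $N\subset D_K$, each graded piece of $N\cap D_V$ is a direct summand of $D_n\otimes_kV$. So the image of $N\cap D_V$ in $D$ is a right ideal with the same Hilbert function as $N$. This operation preserves strict inclusions, so $D_K$ is right Noetherian.

Now let $W$ have uniformizer $t$ and residue field $K$. The $t$-adic associated graded ring of $D_W$ is $D_K[t]$, which is right Noetherian. So a homogeneous right ideal $N\subset D_W$ contains a finitely generated homogeneous right ideal $N'$ with the same associated graded ideal. Then $N\subset N'+t^jD_W$ for all $j$. Krull's intersection theorem, applied in each degree, gives $N=N'$.
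\end{proof}

Combining Theorem \ref{thmA} with the splitting argument of \cite[Theorem 4.1]{CS} gives freeness in the filtered case, with no commutativity assumption on the associated graded ring.

\begin{corollary}
Let $A$ be a Noetherian domain and $D=\bigcup_{i\ge0}D_i$ be a filtered $A$-algebra such that each $D_i$ is a finite $A$-module and $\gr(D)$ is strongly right Noetherian. Then every finitely generated right $D$-module $M$ is generically free.
\end{corollary}
\begin{proof}
Filter $M$ by means of a finite set of generators. By Theorem \ref{thm_generic}, $\gr(M)_a$ is flat for some $a\neq0$, so its graded pieces are finite projective modules. Hence the filtration splits and $M_a$ is projective. If $M_a$ is finite over $A_a$, it becomes free after inverting one more element. Otherwise it is free by Bass's theorem that non-finitely generated projective modules over a Noetherian domain are free \cite[Corollary 4.5]{Bass}.
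\end{proof}

\subsection{Examples}

\begin{example}\label{ex_scope}
Theorems \ref{thmA} and \ref{thmB} apply to the following modules.
\begin{enumerate}[\rm (i)]
\item Finite modules over commutative $A$-algebras of finite type. This recovers the Noetherian affine case of the Raynaud--Gruson theorem, which was not used above.
\item Finitely generated right modules over the ring of differential operators $D_{R/A}$, where $R$ is smooth over a Noetherian domain $A\supset\mathbb Q$. This ring is strongly right Noetherian by \cite[Theorem C(ii)]{CS}.
\item Quotients of $A[x_1,x_2,\ldots]$ by ideals stable under all permutations of the variables. Over every Noetherian coefficient ring, this polynomial ring is a Noetherian module over its skew group ring \cite[Theorem 1.1]{AH}, although the skew group ring is not Noetherian.
\end{enumerate}
\end{example}

The last two examples show that the hypotheses of Theorem \ref{thmC} are needed.

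\begin{example}
One cannot omit the assumption that $M$ itself is Noetherian. For $A=D=k[x,y]$, the module $M=\HH^2_{(x,y)}(A)$ is not Noetherian, yet $M_B=\HH^2_{(x,y)}(B)=0$ for every PID $B$ over $A$.
\end{example}

\begin{example}\label{ex_arc}
In condition (iii), DVRs cannot be replaced by fields. Equivalently, flattening cannot be replaced by generic flatness in condition (iv). Let $k$ be a field, let $y\in k[[x]]$ be transcendental over $k(x)$, and set $R=k(x,y)\cap k[[x]]$. This is a DVR with $R/xR=k$ and $R[1/x]=k(x,y)$. By the dimension formula it is not essentially of finite type over $k$, so it is not strongly Noetherian by Theorem \ref{thm_comm}.

For a field $K\supset k$, the ring $R_K\subset K[[x]]$ is $x$-adically separated and $R_K/xR_K=K$. So every nonzero ideal has the form $x^n\mathfrak a$, where $\mathfrak a$ contains an element $f\equiv1\pmod x$. The ring $R_K/(f)$ is a quotient of the Noetherian ring $R_K[1/x]$, so $\mathfrak a$ is finitely generated. Thus $R_K$ is Noetherian.

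Let $B$ be a domain of finite type over $k$ and $N$ be a finite $R_B$-module. The modules $N/xN$ and $(0:_Nx)$ are finite over $B$, and $N[1/x]$ is finite over an algebra essentially of finite type over $B$. After inverting a nonzero element of $B$, all three are flat. Then, for any $B$-module $L$, the element $x$ acts injectively on $\Tor_1^B(N,L)$, and this module vanishes after inverting $x$. Hence it is zero, and $N$ is generically flat.
\end{example}

\end{document}
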